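# Normalization for Cocon without a Kripke Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cocon is a dependent type theory in which programs recurse over higher-order abstract syntax trees from LF, and these trees may in turn contain programs. Pientka, Thibodeau, Abel, Ferreira, and Zucchini proved normalization, subject reduction, and consistency using a Kripke-style model of both layers. We give a simpler proof. It works in one fixed context and interprets types by a single partial function into partial equivalence relations. The LF layer needs no type-directed logical relation: we erase its terms to simply typed λ-terms and recover the lost equalities with projections definable in Cocon itself.

## I. Introduction

Higher-order abstract syntax represents the binders of an object language by the functions of a framework such as LF [9]. The untyped λ-calculus, for instance, is given by a type tm and two constants:

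```
lam : (tm → tm) → tm        app : tm → tm → tm
```

The encoding is faithful because LF functions cannot inspect their arguments. Recursion over such trees therefore belongs to a second layer, which is connected to LF by contextual types [12]. In Cocon [13] the second layer is a Martin-Löf type theory with universes and large eliminations, and each layer may occur inside the other. The main theorem of [13] says that every well-typed computation reduces to a weak head normal form that is definitionally equal to it.

The original proof adapts the Kripke logical relations of Abel and Scherer [2] and Abel, Öhman, and Vezzosi [1]. It defines semantic equality for LF terms, LF substitutions, types, and computations, supported by semantic kinding and by type inference for neutral terms. These relations must be shown stable under weakening, and the LF relations also under LF substitution. Symmetry, transitivity, and conversion need lexicographic inductions, carried out in a long version [14]. Later work gave categorical models [11] and began a treatment by normalization by evaluation [7]. We know of no other complete proof.

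In this paper we prove the theorem from four short semantic lemmas and one induction on derivations. Three changes make this possible.

1. **One context.** Weak head reduction never enters a computation-level binder, so we fix the context once. There are no Kripke worlds, and the model is never transported to another computation context.
2. **One interpretation.** Semantically equal types denote the same relation. Conversion is then an equality of sets, and semantic kinding is just definedness.
3. **Erasure for LF.** We run the computations inside an LF term and erase the result to a simply typed term, its *shape*. Shapes control both LF reduction and the recursor. Neutral computations are forgotten, so their types never have to be inferred.

The method remains Tait's [17], and its ingredients have precedents. Assigning partial equivalence relations (PERs) to types by an inductive definition is due to Allen [3] and Harper [8]. Typed weak head reduction is used as in [1], [2], [13]. Recording the definitional equality of the parts of a function type inside the relation follows Coquand and Huber [6]; see also [5]. Erasing LF to simple types, with an extra redex to preserve reduction steps, goes back to [9]. Reading boxes as abstractions is familiar from contextual modal type theory [12]. Our projections play the role of the predecessor in the usual proof that successor is injective. What we add is their combination, which removes the type-directed LF model.

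Two points in [13] need correction. Its reduction rules omit two cases, without which the theorem is false (Section V). Its injectivity lemma for function types holds only in a weaker form (Section VIII).

## II. Motivation

Let f be a variable of type ⌈x:tm ⊢ tm⌉, and put

```
d = fn z ⇒ ⌈x ⊢ app ⌊z⌋ ⌊z⌋⌉        t = ⌈· ⊢ lam λx.⌊d (d f)⌋⌉
```

Here ⌈ ⌉ boxes an LF term and ⌊ ⌋ embeds a computation into LF. A recursor applied to t visits one lam node and three app nodes, and is stuck at four leaves. This tree is not a subterm of t, so it cannot be reached by induction on syntax. We obtain it by running the embedded computations and writing ★ for each neutral result. Up to β this gives

```
lam λx. app (app (★ x) (★ x)) (app (★ x) (★ x))
```

The shape tells us which branches the recursor takes and why it stops. It does not distinguish f from any other variable, so we also record definitional equality, but only at the root. That is enough. Cocon has a recursor that maps ⌈app M N⌉ to ⌈M⌉, and applying it to an equation between two applications yields an equation between their left subtrees.

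## III. The Type Theory

### A. Syntax

Fix a well-formed LF signature Σ containing tm, in which lam and app are the only constants with target tm. It may contain other, dependent, type families. As in [13], we treat the recursor over tm.

```
LF types          A, B ::= a M₁ … Mₖ | Πx:A.B
LF terms          M, N ::= x | c | λx.M | M N | ⌊t; σ⌋
LF contexts       Ψ, Φ ::= · | ψ | Ψ, x:A
LF substitutions  σ    ::= · | wk(ψ) | σ, M
Contextual types  T    ::= Ψ ⊢ A | Ψ ⊢# A
Domains           δ    ::= τ | ctx
Computations   t,s,b,τ ::= y | Uₖ | ⌈T⌉ | (y:δ) ⇒ τ | ⌈Ψ̂ ⊢ M⌉
                           | fn y ⇒ b | t s | r Ψ t
Recursors         r    ::= rec⟨τ; b₁, b₂, b₃⟩
```

Computation contexts Γ, Δ list declarations y:δ. An argument s may be an LF context, and Ψ̂ is Ψ without its types.

We take the equations wk(·) = · and wk(Ψ̂,x) = wk(Ψ̂),x of [13] as definitions. An LF substitution is thus a head followed by a list of terms, and [σ]M substitutes these terms for the variables of its domain. It does not enter the computation t of a closure ⌊t; σ′⌋, which has no free LF variables. We write ⌊t⌋ for a closure with the identity substitution. Computation-level substitution is written θe or {s/y}e.

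### B. LF Typing

Kinds, types, and contexts have the usual LF formation rules, and an LF context may begin with a variable ψ:ctx of Γ. We write Γ ⊢ Ψ : ctx if Ψ is well formed and all its declarations have type tm. Such contexts are compared up to renaming. Below, a rule with no judgment among its premises requires its contexts to be well formed.

```
Γ;Ψ ⊢ x : A            if x:A ∈ Ψ
Γ;Ψ ⊢ c : A            if c:A ∈ Σ
Γ;Ψ ⊢ λx.M : Πx:A.B    if Γ;Ψ,x:A ⊢ M : B
Γ;Ψ ⊢ M N : [N/x]B     if Γ;Ψ ⊢ M : Πx:A.B and Γ;Ψ ⊢ N : A
Γ;Ψ ⊢ ⌊t; σ⌋ : [σ]A    if Γ ⊢ t : ⌈T⌉ and Γ;Ψ ⊢ σ : Φ,
                          where T is Φ ⊢ A or Φ ⊢# A
Γ;Ψ ⊢ M : A            if Γ;Ψ ⊢ M : B and Γ;Ψ ⊢ B ≡ A : type
Γ;Ψ ⊢ · : ·
Γ;Ψ ⊢ wk(ψ) : ψ        if Ψ begins with ψ
Γ;Ψ ⊢ σ,M : Φ,x:A      if Γ;Ψ ⊢ σ : Φ and Γ;Ψ ⊢ M : [σ]A
```

### C. Computation Typing

```
Γ ⊢ y : δ                    if y:δ ∈ Γ
Γ ⊢ Uₖ : Uₖ₊₁
Γ ⊢ ⌈T⌉ : Uₖ                 if T is well formed in Γ (any k)
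Γ ⊢ (y:δ) ⇒ τ : Uₖ           if Γ ⊢ δ : Uᵢ, Γ,y:δ ⊢ τ : Uⱼ, k = max(i,j)
Γ ⊢ fn y ⇒ b : (y:δ) ⇒ τ     if Γ,y:δ ⊢ b : τ and Γ ⊢ (y:δ) ⇒ τ : Uₖ
Γ ⊢ t s : {s/y}τ             if Γ ⊢ t : (y:δ) ⇒ τ and Γ ⊢ s : δ
Γ ⊢ ⌈Ψ̂ ⊢ M⌉ : ⌈Ψ ⊢ A⌉        if Γ;Ψ ⊢ M : A
Γ ⊢ t : τ                    if Γ ⊢ t : τ′ and Γ ⊢ τ′ ≡ τ : Uₖ
```

The domain ctx counts as belonging to every universe, but it is not a term. The box rule at ⌈Ψ ⊢# A⌉ has one more premise: M is definitionally equal to a variable, or to a weakened closure whose computation has a # type [14].

Write τ[Ψ,t] for {Ψ/ψ, t/y}τ. The three branches of a recursor with motive τ have these contexts and patterns:

```
Ξ₁ = ψ:ctx, p:⌈ψ ⊢# tm⌉                                P₁ = ⌊p⌋
Ξ₂ = ψ:ctx, m₁,m₂:⌈ψ ⊢ tm⌉, f₁:τ[ψ,m₁], f₂:τ[ψ,m₂]     P₂ = app ⌊m₁⌋ ⌊m₂⌋
Ξ₃ = ψ:ctx, m:⌈ψ,x:tm ⊢ tm⌉, f:τ[(ψ,x:tm),m]           P₃ = lam λx.⌊m⌋

Γ ⊢ rec⟨τ; b₁,b₂,b₃⟩ Ψ t : τ[Ψ,t]
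    if Γ, ψ:ctx, y:⌈ψ ⊢ tm⌉ ⊢ τ : Uₖ,   Γ ⊢ Ψ : ctx,   Γ ⊢ t : ⌈Ψ ⊢ tm⌉,
    and Γ,Ξᵢ ⊢ bᵢ : τ[ψ, ⌈ψ ⊢ Pᵢ⌉] for i = 1, 2, 3
```

### D. Definitional Equality

Equality is reflexive on well-typed expressions, symmetric, transitive, and closed under conversion. Each formation or typing rule has a congruence rule. It replaces the premises about immediate subexpressions by equations, and computes types from their left sides. The remaining rules are the following, where r = rec⟨τ; b₁,b₂,b₃⟩.

```
(λx.M) N ≡ [N/x]M              M ≡ λx.M x        (M of Π-type)
⌊⌈Φ̂ ⊢ N⌉; σ⌋ ≡ [σ]N            t ≡ ⌈Ψ̂ ⊢ ⌊t⌋⌉     (t of type ⌈Ψ ⊢ A⌉)
(fn y ⇒ b) s ≡ {s/y}b

r Ψ ⌈Ψ̂ ⊢ x⌉         ≡ {Ψ/ψ, ⌈Ψ̂ ⊢ x⌉/p} b₁
r Ψ ⌈Ψ̂ ⊢ app M₁ M₂⌉ ≡ {Ψ/ψ, v₁/m₁, v₂/m₂, r Ψ v₁/f₁, r Ψ v₂/f₂} b₂
r Ψ ⌈Ψ̂ ⊢ lam λx.M⌉  ≡ {Ψ/ψ, v₀/m, r (Ψ,x:tm) v₀/f} b₃
```

Here v₁ = ⌈Ψ̂ ⊢ M₁⌉, v₂ = ⌈Ψ̂ ⊢ M₂⌉, and v₀ = ⌈Ψ̂,x ⊢ M⌉ are the *components* of the scrutinee. The premises of each rule are the judgments about its schematic variables from which the typing rules derive the type of its left side.

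We have spelled out three things left implicit in [13]: the context of a recursor has schema ctx, its branches are well typed also in the equality rules, and p is coerced to ⌈ψ ⊢ ⌊p⌋⌉ before it replaces y. Also, our β-rule for fn assumes a typing of the body b, whereas [13] assumes a typing of fn y ⇒ b. Section VIII shows that both versions derive the same judgments.

We write Γ ⊢ τ ≃ τ′ if τ and τ′ are joined by a nonempty chain of equations, each in some universe. We also put ctx ≃ ctx. By conversion, such types are interchangeable as the type of a judgment.

## IV. Elementary Properties

The following facts are proved in the standard order [10]. None of them needs injectivity of computation-level types.

**Lemma IV.1 (Structural Properties).** On both layers:

1. Judgments are preserved by weakening, by well-typed substitution, and by replacing a declared type with an equal one.
2. (Functionality) Let Γ be well formed and Γ ⊢ θy ≡ θ′y : θδ for all y:δ in Δ. If Δ ⊢ t ≡ t′ : τ, then θt, θt′, θ′t, θ′t′ are all equal at θτ in Γ. The same holds for LF judgments, and for equal LF substitutions.
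3. (Presupposition) Both sides of an equation are well typed, and the type of a well-typed term is well formed.

*Proof.* A derivation contains smaller derivations of the well-formedness of its declarations. Part 1 is by induction on derivations. When replacing a declared type, assume for now that the new type is well formed; the variable case then gains a conversion.

Next prove part 2 for typing derivations, assuming for now that θ and θ′ are well typed. Variables are covered by the hypothesis, conversion by induction and part 1, and every other rule by its congruence rule. Under a binder y:δ, extend both substitutions by y/y into Γ,y:θδ. The extension of θ′ is well typed because θδ ≡ θ′δ, by induction for the declaration.

Now prove part 3 by induction. The right side of a congruence is typed by the corresponding typing rule, using parts 1 and 2 to adjust types. The right side of an η-rule is typed directly, and that of a β-rule by substitution. The right side of a recursor rule is an instance of a branch, and part 2 converts its type because ⌊⌈Ψ̂ ⊢ M⌉⌋ ≡ M. For the type of an application, note that a derivation for a function type ends, apart from conversions, with its formation rule.

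Part 3 discharges the temporary assumptions, for θ′ by induction on Δ. Finally, θ′t ≡ θt ≡ θt′ ≡ θ′t′ gives part 2 for equations. ∎

**Lemma IV.2 (Inversion).** A typing derivation ends, apart from conversions, with the rule for the outermost constructor of its subject. Equal LF types are either atomic with the same family constant, or Π-types with equal domains and equal codomains.

*Proof.* The first claim is immediate. The second is by induction on the equation, since LF types have no reduction rules. Symmetry and transitivity use Lemma IV.1(1). ∎

## V. Weak Head Reduction

Neutral computations n, stuck LF terms S, and weak head normal forms (whnfs) w and W are given by

```
n ::= y | n s | r Ψ n | r Ψ ⌈Ψ̂ ⊢ S⌉
S ::= ⌊n; σ⌋ M₁ … Mₖ
w ::= n | Uₖ | ⌈T⌉ | (y:δ) ⇒ τ | ⌈Ψ̂ ⊢ M⌉ | fn y ⇒ b
W ::= S | λx.M | x M₁ … Mₖ | c M₁ … Mₖ
```

A whnf reduces to itself, and the other rules are

```
M N ↘ W                if M ↘ λx.M′ and [N/x]M′ ↘ W
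M N ↘ W N              if M ↘ W and W is not an abstraction
⌊t; σ⌋ ↘ W             if t ↘ ⌈Φ̂ ⊢ N⌉ and [σ]N ↘ W
⌊t; σ⌋ ↘ ⌊n; σ⌋        if t ↘ n
t s ↘ w                if t ↘ fn y ⇒ b and {s/y}b ↘ w
t s ↘ n s              if t ↘ n
r Ψ t ↘ r Ψ n          if t ↘ n
r Ψ t ↘ r Ψ ⌈Ψ̂ ⊢ S⌉    if t ↘ ⌈Ψ̂ ⊢ M⌉ and M ↘ S
r Ψ t ↘ w              if t ↘ ⌈Ψ̂ ⊢ M⌉, M ↘ W, and the right side of
                          the recursor rule for r Ψ ⌈Ψ̂ ⊢ W⌉ reduces to w
```

In the last rule, lam N is read as lam λx.N x when N is not an abstraction.

This reading, and the arguments allowed in S, are our two additions to the rules of [13]. Both are necessary. Under the printed rules, a recursor applied to ⌈x ⊢ lam (app x)⌉ has no whnf. Neither does one applied to ⌈x ⊢ ⌊f; ·⌋ x⌉ for a variable f : ⌈· ⊢ tm → tm⌉. Whenever the printed rules give a result, ours give the same one.

Reduction is deterministic. We write t ≍ t₀ if t ↘ w and t₀ ↘ w hold for the same w's. By inspection, t ≍ t₀ implies t s ≍ t₀ s. Also, the two sides of every instance of the β-rule for fn or of a recursor rule are related by ≍.

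## VI. A Logical Relation in a Fixed Context

*From now on Γ is a fixed well-formed context, and we omit it from judgments.* We write t ⇓ w : τ if t ↘ w and t ≡ w : τ.

We begin with LF, where we only strengthen one premise of the typing rules.

**Definition VI.1 (Semantic LF Typing).** The following notions are defined by simultaneous induction.

- Ψ ⊩ M : A and Ψ ⊩ σ : Φ have the rules of Section III-B, with the premise t : ⌈T⌉ for closures replaced by "t is evaluable at T". Premises about well-formedness and type equality are unchanged.
- Let T be Φ ⊢ A or Φ ⊢# A. Then t is *evaluable at T* if t ⇓ w : ⌈T⌉, where w is neutral or w = ⌈Φ̂ ⊢ N⌉ with Φ ⊩ N : A.

Clearly ⊩ implies ⊢.

**Definition VI.2 (Shape).** Shapes are untyped λ-terms over the constants of Σ and a new constant ★. With I = λz.z, the shape is the least partial function satisfying

```
x° = x      c° = c      (λx.M)° = λx.M°      (M N)° = M° N°
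⌊t; σ⌋° = I t° σ°
t° = ★          if t ↘ n
t° = λx̄.N°      if t ↘ ⌈Φ̂ ⊢ N⌉, where x̄ lists the LF variables of Φ̂
```

Here σ° is the list of shapes of the terms in σ. The redex with I ensures that unboxing takes at least one β-step. We write M ∼ M′ at Ψ and A if Ψ ⊩ M : A, Ψ ⊩ M′ : A, and M° =βη M′°. The same notation applies to substitutions, componentwise. These relations are PERs.

We turn to computations. Two whnfs *match* if they are

- both neutral, or the same universe, or
- ⌈T⌉ and ⌈T′⌉ with T ≡ T′, or
- (y:δ) ⇒ τ and (y:δ′) ⇒ τ′ with δ ≃ δ′ and Γ,y:δ ⊢ τ ≃ τ′.

Matching is purely syntactic. It is symmetric and transitive by Lemma IV.1(1).

**Definition VI.3 (Interpretation of Types).** By recursion on k, let ⟦·⟧ₖ be the least partial function from domains to binary relations that satisfies the following. First, ⟦ctx⟧ₖ is the identity on contexts Ψ : ctx. Second, if τ ↘ w and τ ≃ w, then ⟦τ⟧ₖ consists of the pairs (t,t′) such that

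(E) t ≡ t′ : w, and there are w₁, w₂ with t ⇓ w₁ : w and t′ ⇓ w₂ : w,

and such that the clause for w holds:

- *w neutral.* The terms w₁ and w₂ are neutral.
- *w = ⌈T⌉.* The terms t and t′ are evaluable at T, and t° =βη t′°.
- *w = Uⱼ with j < k.* The relations ⟦t⟧ⱼ and ⟦t′⟧ⱼ are defined and equal, and w₁ matches w₂.
- *w = (y:δ) ⇒ τ′.* For all (s,s′) ∈ ⟦δ⟧ₖ, we have (t s, t′ s′) ∈ ⟦{s/y}τ′⟧ₖ.

The last clause applies only if ⟦δ⟧ₖ is defined and, for all (s,s′) ∈ ⟦δ⟧ₖ, the relations ⟦{s/y}τ′⟧ₖ and ⟦{s′/y}τ′⟧ₖ are defined and equal.

At most one clause applies to τ, and its result does not change when the partial function is extended. So the least solution exists, we may use induction on its construction, and ⟦·⟧ₖ₊₁ extends ⟦·⟧ₖ. Let ⟦·⟧ be the union. We write t ∼ t′ : δ if ⟦δ⟧ is defined and contains (t,t′).

## VII. Semantic Properties

### A. Semantic Properties of LF

We use two classical facts. Every simply typable λ-term is strongly β-normalizing [16, Ch. 3]. The relation of βη-reduction on untyped λ-terms is confluent [4, §3.3]. Constants behave as free variables in both.

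**Lemma VII.1 (Shapes and Substitution).**

1. If Ψ ⊩ M : A, then M° is defined and simply typable. If t is evaluable, then t° is defined, closed, and simply typable.
2. The judgment ⊩ is preserved by LF weakening and by replacing declared LF types with equal ones. Hence evaluability depends on T only up to ≡.
3. If Φ ⊩ M : A and Ψ ⊩ σ : Φ, then Ψ ⊩ [σ]M : [σ]A and ([σ]M)° = M°[σ°/x̄], where x̄ lists the LF variables of Φ.

*Proof.* For part 1, erase dependencies by (a M₁ … Mₖ)⁻ = a and (Πx:A.B)⁻ = A⁻ → B⁻. Erasure is invariant under substitution and, by Lemma IV.2, under equality. Let each occurrence of ★ have any simple type. Induction on Definition VI.1 then gives M° : A⁻, and t° : A₁⁻ → … → Aₖ⁻ → A⁻ when T declares A₁, …, Aₖ and has target A.

Parts 2 and 3 are by induction on the derivation, simultaneously for terms and substitutions. The unchanged premises are covered by Lemma IV.1. The new premise does not mention the surrounding LF context, and LF substitution affects neither t nor the closed term t°. ∎

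**Lemma VII.2 (Normalization for LF).** If Ψ ⊩ M : A, then M ↘ W for some W with Ψ ⊩ W : A and Ψ ⊢ M ≡ W : A. Moreover, M° β-reduces to W°.

*Proof.* We use induction on the length of the longest β-reduction from M°, and then on the size of M. Final conversions in the derivation can be ignored. Variables, constants, and abstractions are whnfs.

Let M = M₁ N with Ψ ⊩ M₁ : Πx:B.C and Ψ ⊩ N : B. By induction M₁ ↘ W₁. If W₁ is not an abstraction, take W = W₁ N. If W₁ = λx.M′, inversion and Lemmas IV.2 and VII.1(2) give Ψ,x:B ⊩ M′ : C. Hence Ψ ⊩ [N/x]M′ : [N/x]C and M ≡ [N/x]M′. The shape has taken at least one step, so the induction hypothesis applies to [N/x]M′.

Let M = ⌊t; σ⌋, where t ⇓ w : ⌈T⌉ witnesses evaluability. Then M ≡ ⌊w; σ⌋ by congruence. If w is neutral, this is the required whnf. Otherwise w = ⌈Φ̂ ⊢ N⌉ with N semantically well typed, and M ≡ [σ]N. The shape I (λx̄.N°) σ° reduces in at least one step to ([σ]N)°. So Lemma VII.1(3) and the induction hypothesis apply. ∎

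### B. Semantic Properties of Computations

**Lemma VII.3 (Closure Properties).** Let ⟦τ⟧ be defined.

1. ⟦τ⟧ is a PER. If t ∼ t′ : τ, then t ≡ t′ : τ and t ⇓ w : τ for some w.
2. If t ∼ t′ : τ, t₀ ≍ t, and t₀ ≡ t : τ, then t₀ ∼ t′ : τ.
3. If n ≡ n′ : τ for neutral n and n′, then n ∼ n′ : τ.

*Proof.* Condition (E) by itself has all three properties. We check the other clauses by induction on the construction of ⟦τ⟧.

Each of the first three clauses asks for a property of each term, and for agreement of data determined by their whnfs. This gives parts 1 and 2. For part 3, neutral terms are evaluable and have shape ★. Equal neutral types match, and they have the same interpretation, because the neutral case mentions the type only in (E).

Now let τ ↘ (y:δ) ⇒ τ′ and s ∼ s′ : δ. Then also s′ ∼ s and s ∼ s, and the instances of τ′ at s and s′ denote one PER R. If t ∼ t′, then (t s′, t′ s) ∈ R, and so (t′ s, t s′) ∈ R. This is symmetry. If also t′ ∼ t″, then R contains (t s, t′ s) and (t′ s, t″ s′), which gives transitivity. For part 2, apply the induction hypothesis to t₀ s ≍ t s. For part 3, apply it to n s ≡ n′ s′. ∎

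The *size* of an evaluable term t is the number of occurrences of constants in the βη-normal form of t°. Related terms have the same size. Since η-steps preserve β-normality and the number of constants, the size can also be read off the β-normal form.

**Lemma VII.4 (Case Analysis).** Let Ψ : ctx and t ∼ t′ : ⌈Ψ ⊢ tm⌉. There are v ∼ t and v′ ∼ t′ with r Ψ t ≍ r Ψ v and r Ψ t′ ≍ r Ψ v′ for every recursor r, such that one of the following holds.

- (a) The terms r Ψ v and r Ψ v′ are neutral.
- (b) The terms v and v′ are the same boxed variable, or both have the form ⌈Ψ̂ ⊢ app M₁ M₂⌉, or both have the form ⌈Ψ̂ ⊢ lam λx.M⌉. Corresponding components are related, and those of v have smaller size than t.

*Proof.* If t ↘ n, take v = n. Otherwise t ↘ ⌈Ψ̂ ⊢ M⌉, and Lemma VII.2 gives M ↘ W with Ψ ⊩ W : tm. All variables of Ψ have type tm. So by inversion W is stuck, a variable, app M₁ M₂, or lam N, with semantically well-typed arguments. If N is not an abstraction, replace it by λx.N x. Take v = ⌈Ψ̂ ⊢ W⌉. In all cases v ∼ t and r Ψ t ≍ r Ψ v, and the components of v are evaluable. Choose v′ in the same way.

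Let x̄ list the LF variables of Ψ. Then v° x̄ reduces to a term with head ★ if v is neutral or W is stuck. Otherwise it reduces to a term with the same head as W. Since v° =βη v′°, confluence shows that the heads for v and v′ agree and that their arguments are βη-equal. The head ★ gives (a). In the other cases, corresponding components have βη-equal shapes. They are smaller because one occurrence of app or lam has been removed.

It remains to see that the components are definitionally equal. For i = 1, 2, let πᵢ be the recursor with motive ⌈ψ ⊢ tm⌉ that returns mᵢ in the app branch and ⌈ψ ⊢ lam λx.x⌉ in the other two. Let π₀ have motive ⌈ψ,x:tm ⊢ tm⌉, and return m in the lam branch and ⌈ψ,x ⊢ x⌉ in the other two. From v ≡ v′, congruence and the recursor rules give

vᵢ ≡ πᵢ Ψ v ≡ πᵢ Ψ v′ ≡ vᵢ′

for each pair of corresponding components vᵢ and vᵢ′. ∎

## VIII. Validity in the Model

We write θ ∼ θ′ : Δ if θy ∼ θ′y : θδ for every y:δ in Δ. Then also θ ∼ θ, the two substitutions agree on context variables, and Lemma IV.1(2) applies to them.

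An equation e ≡ e′ in Δ between computations, LF terms, or LF substitutions is *valid* if, for all θ ∼ θ′ : Δ, the four expressions θe, θe′, θ′e, θ′e′ are related by ∼. The relation is taken at the θ-instance of the type and, for LF, of the LF context. A typing of e is valid if e ≡ e is.

**Theorem VIII.1 (Fundamental Theorem).** Every derivable typing or equation of these three kinds is valid.

*Proof.* We show that each rule preserves validity. Reflexivity, symmetry, and transitivity are immediate, since ∼ is a PER. For the other rules it suffices to prove θe ∼ θ′e′ and θe ∼ θ′e for all θ ∼ θ′. For a congruence rule, the second statement is the first one for the underlying typing rule. So we treat a typing rule and its congruence rule together, and prove θe ∼ θ′e′.

Lemma IV.1 supplies all the definitional equations needed below. It also shows that instances of a type under related substitutions are interchangeable in ⊢ and ⊩. We check only the remaining conditions.

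*LF terms and substitutions.* Apply the same rule for ⊩ to the instances of the premises. Shapes are compositional, so they remain βη-equal. For a closure, the premise about t provides evaluability and equal shapes, by the clause for ⌈T⌉. For wk(ψ), both instances are the same list of variables.

*Variables and contexts.* Variables are related by assumption. If Δ ⊢ Ψ : ctx, then θΨ = θ′Ψ has schema ctx.

*Conversion.* Validity of τ′ ≡ τ : Uₖ gives ⟦θτ′⟧ = ⟦θτ⟧.

*Universes and box types.* The relation ⟦Uₖ⟧ₖ₊₁ is defined, and Uₖ matches itself. The types ⌈θT⌉ and ⌈θ′T′⌉ match because θT ≡ θ′T′. They have the same interpretation at every level by Lemma VII.1(2).

*Function types.* Consider (y:δ) ⇒ τ ≡ (y:δ′) ⇒ τ′ : Uₖ. The first premise gives ⟦θδ⟧ₖ = ⟦θ′δ′⟧ₖ. Let s ∼ s′ : θδ. The substitution (θ,s/y) is related to each of (θ,s′/y), (θ′,s/y), and (θ′,s′/y). By the second premise, the instances of τ and τ′ under these four substitutions all have the same interpretation at level k. So both function types are interpreted, by the same relation. They match by functionality.

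*Application.* This is the clause for function types.

*Abstraction.* The function type is interpreted by the second premise, and both abstractions are whnfs. For s ∼ s′ : θδ, the first premise gives

{θ,s/y}b ∼ {θ′,s′/y}b′ : {θ,s/y}τ.

By β and Lemma VII.3(2), we may replace these two terms by (θ(fn y ⇒ b)) s and (θ′(fn y ⇒ b′)) s′.

*Boxes.* At either kind of contextual type, both boxes are whnfs. The LF premise makes them evaluable, with βη-equal shapes.

*Recursor.* Let r be the θ-instance of the left recursor, and r′ the θ′-instance of the right one. Put ρ(Φ,s) = {θ, Φ/ψ, s/y}τ. For Φ : ctx and s ∼ s′ : ⌈Φ ⊢ tm⌉, validity of the motive shows that ⟦ρ(Φ,s)⟧ is defined and equals ⟦ρ(Φ,s′)⟧. We prove, for all such Φ, s, s′,

r Φ s ∼ r′ Φ s′ : ρ(Φ,s)

by induction on the size of s. The case then follows from the premise about the scrutinee.

By Lemma VII.3(2), we may replace s and s′ by the terms v and v′ of Lemma VII.4. In case (a), Lemma VII.3(3) applies.

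In case (b), the same recursor rule applies on both sides, say for branch i. Extend θ and θ′ to ϑ and ϑ′ by the substitutions on the right side of that rule. Then ϑ ∼ ϑ′ : Δ,Ξᵢ. Indeed, a boxed variable is related to itself at ⌈Φ ⊢# tm⌉, the components are related by Lemma VII.4, and the recursive calls are related by the inner induction hypothesis. Validity of the branch gives

ϑbᵢ ∼ ϑ′bᵢ′ : ρ(Φ, ϑ⌈ψ ⊢ Pᵢ⌉).

The term ϑ⌈ψ ⊢ Pᵢ⌉ differs from v only in that the variable, or each component, is boxed and immediately unboxed. So it is evaluable, equal to v, and has a β-equal shape. Hence it is related to v, and the displayed relation is ⟦ρ(Φ,v)⟧. By the recursor rule and Lemma VII.3(2), we may replace the two branch instances by r Φ v and r′ Φ v′.

*The β-, η-, and recursor equations.* Let the rule be L ≡ R. Its premises type L by rules already treated, so θL ∼ θ′L. It remains to show θ′L ∼ θ′R.

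- For the β-rule for fn and the three recursor rules, θ′L ≍ θ′R. So Lemma VII.3(2) applies.
- For the three LF equations, θ′R is semantically well typed by the premises and Lemma VII.1. Its shape is βη-equal to that of θ′L.
- For t ≡ ⌈Ψ̂ ⊢ ⌊t⌋⌉, the instance of the right side is evaluable because θ′t is. Its shape is λx̄. I (θ′t)° x̄, which is βη-equal to (θ′t)°. ∎

**Theorem VIII.2 (Normalization and Subject Reduction).** If Γ ⊢ t : τ, then t ↘ w for some w with Γ ⊢ w : τ and Γ ⊢ t ≡ w : τ. If Γ;Ψ ⊢ M : A, then M ↘ W for some W with Γ;Ψ ⊢ M ≡ W : A.

*Proof.* Build the model over Γ. We show id ∼ id : Δ for every prefix Δ of Γ, by induction. A context variable is related to itself. If the next declaration is y:τ′, then Theorem VIII.1 for Δ ⊢ τ′ : Uₖ shows that ⟦τ′⟧ is defined. Lemma VII.3(3) then gives y ∼ y : τ′.

Theorem VIII.1 with the identity substitution now yields

(∗) if Γ ⊢ t ≡ t′ : τ, then t ∼ t′ : τ.

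The first claim follows by Lemmas VII.3(1) and IV.1(3). In the same way we get Ψ ⊩ M : A, and Lemma VII.2 gives the second claim. ∎

**Lemma VIII.3 (Injectivity and Discrimination).** If w ≃ w′ for whnfs w and w′, then w matches w′. In particular, neutral types, box types, function types, and the individual universes are pairwise distinct. If (y:δ) ⇒ τ ≃ (y:δ′) ⇒ τ′, then δ ≃ δ′ and Γ,y:δ ⊢ τ ≃ τ′.

*Proof.* By (∗), the two sides of each equation in the chain have matching whnfs. Matching is transitive. ∎

We can now justify our form of the β-rule. It follows from the rule of [13] by the typing rule for fn. Conversely, suppose Γ ⊢ fn y ⇒ b : (y:δ) ⇒ τ. Inversion gives Γ,y:δ′ ⊢ b : τ′ with (y:δ′) ⇒ τ′ ≃ (y:δ) ⇒ τ. Lemmas VIII.3 and IV.1 then give Γ,y:δ ⊢ b : τ and the well-formedness of the function type. So the rule of [13] is admissible, and *all our results hold with either rule*.

The injectivity lemma of [13] concludes that δ ≡ δ′ in a single universe. This fails because box types inhabit every universe. Siles and Herbelin [15] met the same phenomenon in pure type systems, and the use of chains is theirs. Let β₀ = ⌈· ⊢ tm⌉, and for i = 0, 1 put

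τᵢ = rec⟨Uᵢ; β₀, β₀, β₀⟩ · ⌈· ⊢ lam λx.x⌉.

Then τᵢ ≡ β₀ : Uᵢ. So (y:τ₀) ⇒ U₀ and (y:τ₁) ⇒ U₀ are both equal to (y:β₀) ⇒ U₀ in U₁. But τ₀ ≡ τ₁ : Uₖ would give U₀ ≃ Uₖ ≃ U₁ by presupposition and inversion, contradicting Lemma VIII.3.

**Theorem VIII.4 (Consistency).** There is no t with x:U₀ ⊢ t : x.

*Proof.* Otherwise (∗) and the clause for neutral types give a neutral n with x:U₀ ⊢ n : x. The head variable of n must be x. If n = x, inversion gives U₀ ≃ x. If not, x is applied, is the scrutinee of a recursor, or is unboxed. Inversion then makes U₀ convertible to a function type or a box type. Each case contradicts Lemma VIII.3. ∎

## IX. Conclusion

Normalization, subject reduction, and consistency of Cocon follow from a PER model over a single context. The LF layer enters only through its shapes, whose behaviour is governed by two classical theorems of the λ-calculus. Dependent LF families need no separate semantic treatment, since shapes ignore them.

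Like the original proof, ours concerns weak head normal forms and the recursor over tm, and it does not establish decidability of conversion. A natural next step is to treat recursors over indexed families, where the projections of Lemma VII.4 would need dependent motives.
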